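\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sym}{\operatorname{Sym}}

\title{An elementary proof of the infinite motion theorem\\ for locally compact permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehner proved that every locally compact permutation group with infinite motion on a countable set has an asymmetric $2$-colouring. His proof is a reduction to Babai's theorem on inverse limits of finite permutation groups, which depends on the classification of finite simple groups. We give a short proof from textbook facts alone. In particular, we obtain a classification-free proof of Tucker's Infinite Motion Conjecture.
\end{abstract}

\section{Introduction}

Let $X$ be a countable set, and give $\Sym(X)$ the topology of pointwise convergence. A group $G\le\Sym(X)$ has \emph{infinite motion} if each of its non-identity elements moves infinitely many points. We write $G_S$ and $G_{(S)}$ for the setwise and pointwise stabilisers of $S\subseteq X$. If $S$ is $G$-invariant, $G^S$ is the group induced on $S$. A colouring is \emph{asymmetric} if only the identity preserves it. Thus an asymmetric $2$-colouring is the same as a set $S$ with $G_S=1$.

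\begin{theorem}[Lehner \cite{Lehner}]\label{thm:main}
Let $X$ be countable and let $G\le\Sym(X)$ be locally compact with infinite motion. Then $G_S=1$ for some $S\subseteq X$.
\end{theorem}

\paragraph{Previous work.}
Tucker \cite{Tucker} conjectured this for automorphism groups of connected locally finite graphs. Imrich, Smith, Tucker and Watkins \cite{ISTW} conjectured it for closed subdegree-finite groups. Babai \cite{Babai} settled Tucker's conjecture in a 43-page paper, by proving a theorem on inverse limits that amounts to the compact case of Theorem~\ref{thm:main}. His key lemma \cite[Theorem~1.3]{Babai} rests on Seress's list of the primitive groups with no asymmetric $2$-colouring \cite{Seress}, and hence on the classification of finite simple groups (CFSG). Babai suspected that CFSG could be avoided, presumably by means of the Sun--Wilmes theory of primitive coherent configurations.

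Lehner \cite{Lehner} deduced Theorem~\ref{thm:main} from Babai's theorem. The recent list-colouring extension by Lei, Wang and Zhao \cite{LWZ} uses Lehner's lemmas, and so also depends on Babai's theorem. We know of no earlier proof that avoids it.

\paragraph{What is new.}
We prove Theorem~\ref{thm:main} in full, including the compact case, without using any result of the papers above. The main new ingredient is a one-page elementary proof of Babai's key lemma (Proposition~\ref{prop:nonsolvable}). It replaces CFSG and the analysis of nonsolvable primitive groups by three extremal choices, which together produce a transposition. We also prove the required fact about solvable groups by a single induction with no exceptional cases, and we replace the interleaved construction of \cite{Lehner} by a Baire category argument. The latter shows that the asymmetric $2$-colourings form a comeagre set.

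Beyond basic group theory and topology, we use only these standard facts (see \cite{DM} for permutation groups).
\begin{itemize}
\item A finite permutation group generated by transpositions is a direct product of symmetric groups. No finite symmetric group has a nonabelian simple quotient.
\item A finite solvable primitive group is a group of affine maps of a finite vector space.
\item Baire's theorem: $2^X$ is not a countable union of closed sets with empty interior.
\end{itemize}

\paragraph{Borrowed ideas.}
The plan for the compact case is Babai's: make the stabiliser solvable on finite sets, then of bounded derived length, then trivial. Propositions~\ref{prop:nonsolvable} and~\ref{prop:solvable} restate his Theorems~1.3 and~1.4. Sabatini \cite{Sabatini} has shown that the best constant in the latter is $6$. The counting in Section~\ref{sec:solvable} goes back to Gluck \cite{Gluck} and to Cameron, Neumann and Saxl \cite{CNS}, and using inequivalent colourings of a block as new colours is a standard device. Considering two translates with the largest overlap is a classical idea from the theory of Jordan groups \cite[Section~7.4]{DM}. The two cases in Section~\ref{sec:main} are Lehner's \cite{LehnerRandom,Lehner}.

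\section{Shrinking a nonsolvable quotient}

\begin{proposition}\label{prop:nonsolvable}
Let $G\le\Sym(\Omega)$ with $\Omega$ finite, and let $\varphi$ be a homomorphism from $G$ onto a nonsolvable group $T$. Then $\varphi(G_S)\ne T$ for some $S\subseteq\Omega$.
\end{proposition}

\begin{proof}
Suppose that $\varphi(G_S)=T$ for all $S\subseteq\Omega$. This property persists if we replace $T$ by a subgroup and $G$ by its preimage. It also persists if we replace $T$ by a quotient. So we may assume that $T$ is nonabelian simple. Let $p$ be the least prime dividing $|T|$, and fix a subgroup $B\le T$ of order $p$. Then $B$ is not normal in $T$, and its conjugates generate $T$.

\medskip\noindent\emph{Step 1: restriction to a subset.}
Choose $F\subseteq\Omega$ maximal subject to $\varphi(G_{(F)})\ne1$. Since $\varphi(G_{(F)})$ is normal in $\varphi(G_F)=T$, it equals $T$. Clearly $F\neq\Omega$. Pick $x\in\Omega\setminus F$. By maximality,
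\begin{equation}\label{eq:determined}
\text{elements of $G$ that agree on $F\cup\{x\}$ have the same image under $\varphi$.}
\end{equation}
Put $H=G_{(F)}\cap\varphi^{-1}(B)$, so that $\varphi(H)=B$. Let $Y$ be the disjoint union of $F$ and the orbit $Hx$, and let $K=(G_Y)^Y$. By \eqref{eq:determined}, the surjection $G_Y\to T$ induces a surjection $K\to T$, which we also call $\varphi$. From now on we work with $K\le\Sym(Y)$.

Call a nonempty set $O\subseteq Y$ \emph{admissible} if
\begin{itemize}
\item[(a)] some $J\le K$ with $\varphi(J)=B$ acts transitively on $O$ and fixes $Y\setminus O$ pointwise, and
\item[(b)] $\varphi(K_O)$ normalises $B$.
\end{itemize}
The set $Hx$ is admissible. Indeed, (a) holds with $J=H^Y$. Each element of $K_{(F)}$ agrees on $F\cup\{x\}$ with an element of $H$, so $\varphi(K_{(F)})=B$ by \eqref{eq:determined}. As $K_{(F)}$ is normal in $K_F=K_{Hx}$, (b) follows.

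\medskip\noindent\emph{Step 2: two closest translates.}
Let $O$ be a maximal admissible set, with $J$ as in (a). Give each \emph{translate} $P=kO$, $k\in K$, the \emph{label} $\varphi(k)B\varphi(k)^{-1}$. This is well defined by (b), and applying $g\in K$ to a translate conjugates its label by $\varphi(g)$. For each translate $P$ choose one such $k$ and put $J_P=kJk^{-1}$. This group is transitive on $P$, fixes $Y\setminus P$ pointwise, and maps onto the label of $P$.

If $P$ is disjoint from $O$, then $J_P$ commutes with $J$, so the label of $P$ centralises $B$. Since the labels generate $T$, they cannot all centralise $B$. Hence some translate other than $O$ meets $O$. Let $m>0$ be the largest size of an intersection of two distinct translates. By translation, this maximum is attained by a pair that includes $O$.

Let $P\ne O$ be any translate with $|O\cap P|=m$. Put
\[
U=O\cup P,\qquad L=\langle J,J_P\rangle,
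\]
and let $\mathcal Q$ be the family of translates contained in $U$. The group $L$ is transitive on $U$ and fixes $Y\setminus U$ pointwise. Since $|U|=2|O|-m$, any two distinct members of $\mathcal Q$ have union $U$. So the nonempty sets $U\setminus Q$, $Q\in\mathcal Q$, are pairwise disjoint. As $L$ permutes them and is transitive on $U$, they partition $U$ and are permuted transitively. Moreover, $J$ fixes the part $U\setminus O$ and is transitive on $O$, the union of the other parts. Therefore $L$ is $2$-transitive on $\mathcal Q$.

It follows that the labels of the members of $\mathcal Q$ are all equal or all distinct. If they all equal $B$, then $\varphi(L)=B$, and $\varphi(K_U)$ normalises $B$ because $K_U$ permutes $\mathcal Q$. Then $U$ is admissible, contrary to the maximality of $O$. So the labels are distinct.

Some element of $L$ interchanges $O$ and $P$. Its image in $T$ interchanges two distinct labels and so has even order. Thus $p=2$, and $J_0=J\cap\ker\varphi$ has index $2$ in $J$. Since $J_0$ permutes $\mathcal Q$ and preserves labels, it preserves $P$, and hence also the nonempty sets $O\cap P$ and $O\setminus P$. Consequently $J_0$ has exactly two orbits on $O$, and $J$ interchanges them. Call them the \emph{halves} of $O$; they do not depend on $P$. We have shown that
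\begin{equation}\label{eq:halves}
\text{$|O|=2m$, and each translate meeting $O$ in exactly $m$ points meets it in a half.}
\end{equation}

\medskip\noindent\emph{Step 3: a transposition.}
Let $Q\ne O$ be any translate that meets $O$. Choose $j\in J$ taking a point of $O\cap Q$ into $O\setminus Q$. Then $jQ\ne Q$ and $Q\setminus O\subseteq Q\cap jQ$, so $|Q\setminus O|\le m$. Since $|Q|=2m$ and $|Q\cap O|\le m$, we get $|Q\cap O|=m$. By \eqref{eq:halves}, $Q\cap O$ is a half.

Call two points of $Y$ equivalent if they lie in exactly the same translates. Then $K$ permutes the equivalence classes; let $\overline K$ be the induced group. By the preceding paragraph, the classes inside $O$ are its two halves. So the image of $J$ in $\overline K$ is generated by a transposition $\tau$.

The kernel of $K\to\overline K$ lies in $K_O$. By (b), its image under $\varphi$ is a proper normal subgroup of $T$, and so is trivial. Hence $\varphi$ factors through $\overline K$ and sends $\tau$ to the generator of $B$. The conjugates of $\tau$ in $\overline K$ therefore generate a direct product of symmetric groups that maps onto $T$. Each factor has normal image, so one of them maps onto $T$. But no symmetric group has a nonabelian simple quotient, a contradiction.
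\end{proof}

\section{Solvable groups}\label{sec:solvable}

\begin{proposition}\label{prop:solvable}
There is a constant $C$ such that every solvable $G\le\Sym(\Omega)$ with $\Omega$ finite has a set $S\subseteq\Omega$ for which all orbits of $G_S$ have size at most $C$.
\end{proposition}

\begin{proof}
Only finitely many pairs of integers $q,r\ge2$ violate
\begin{equation}\label{eq:count}
q^{r/4}\ge (r+1)\,r^{1+\log_2 r}.
\end{equation}
Indeed, for large $r$ it holds for all $q\ge2$, and for each remaining $r$ it holds for large $q$. Choose an integer $C\ge1$ such that \eqref{eq:count} holds whenever $q,r\ge2$ and $qr>C$.

Call $S$ \emph{good} if all orbits of $G_S$ have size at most $C$. We may treat the orbits of $G$ separately, so let $G$ be transitive of degree $n$. We show by induction on $n$ that there are $n+1$ good sets that are pairwise inequivalent under $G$. If $n\le C$, take one set of each size.

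Let $n>C$. Choose a system of $r\ge2$ blocks $\Delta_1,\dots,\Delta_r$, possibly singletons, on which $G$ induces a primitive group $R$. Put $q=n/r+1$, so that $qr>n>C$. The group $R$ is affine. An affine map is determined by its values on an affine basis, so $|R|\le r^{1+\log_2r}$. A non-identity affine map fixes at most $r/2$ points, so it has at most $3r/4$ cycles and preserves at most $q^{3r/4}$ colourings $c\colon\{1,\dots,r\}\to\{1,\dots,q\}$. By \eqref{eq:count}, the number of $R$-orbits of asymmetric colourings $c$ is therefore at least
\[
\frac{q^r-|R|\,q^{3r/4}}{|R|}
=q^{3r/4}\left(\frac{q^{r/4}}{|R|}-1\right)\ge qr\ge n+1 .
\]

By induction, the transitive group induced by $G_{\Delta_1}$ on $\Delta_1$ has pairwise inequivalent good sets $A_1,\dots,A_q$. Fix $g_i\in G$ with $g_i\Delta_1=\Delta_i$, and put $S(c)=\bigcup_i g_iA_{c(i)}$. If $g\in G$ satisfies $gS(c)=S(c')$ and $g\Delta_i=\Delta_j$, then $g_j^{-1}gg_i\in G_{\Delta_1}$ maps $A_{c(i)}$ to $A_{c'(j)}$, so $c(i)=c'(j)$. Thus inequivalent colourings give inequivalent sets. Also, if $c$ is asymmetric, then $G_{S(c)}$ preserves each block $\Delta_i$, hence each $g_iA_{c(i)}$, and so $S(c)$ is good.
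\end{proof}

Put $d=C!$. A solvable permutation group whose orbits have size at most $C$ embeds in a product of solvable groups of order at most $d$. So it has derived length at most $d$.

\section{Compact groups}

If $X$ is finite, infinite motion means that the group is trivial. So let $X$ be countably infinite. A compact subgroup of $\Sym(X)$ has finite orbits, since these are compact and discrete.

\begin{proposition}\label{prop:compact}
Let $K\le\Sym(X)$ be compact with infinite motion, and let $E\subseteq X$ be finite and $K$-invariant. Then $K_S=1$ for some $S\subseteq X\setminus E$.
\end{proposition}

\begin{proof}
We first partition $X$ into finite $K$-invariant \emph{layers} $\Omega_0=E,\Omega_1,\Omega_2,\dots$ such that
\begin{equation}\label{eq:layers}
K_{(\Omega_i)}\le K_{(\Omega_j)}\qquad\text{whenever } j\le i .
\end{equation}
Suppose that $Z=\Omega_0\cup\dots\cup\Omega_{i-1}$ has been constructed. By infinite motion, the open sets $\{g: gx\ne x\}$, $x\in X\setminus Z$, cover the compact set $K\setminus K_{(Z)}$. So finitely many points $x$ suffice. Let $\Omega_i$ be the union of their orbits and the orbit of the first point outside $Z$ in a fixed enumeration of $X$.

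By \eqref{eq:layers}, $K$ acts faithfully on every union of infinitely many layers. Split the positive integers into infinite sets $I_0,\dots,I_{d+1}$. We build $S$ in rounds, using the layers indexed by $I_k$ in round $k$. The pieces of $S$ will lie in disjoint $K$-invariant sets, so the stabiliser of their union is the intersection of their stabilisers. At each moment, $H$ denotes the stabiliser in $K$ of the pieces chosen so far. Initially $H=K$.

\medskip\noindent\emph{Round $0$.}
Go through the indices $i\in I_0$ in increasing order. If $H^{\Omega_j}$ is solvable for all $j\le i$, do nothing. Otherwise select the least $j$ for which it is nonsolvable. By \eqref{eq:layers} there is a natural surjection $H^{\Omega_i}\to H^{\Omega_j}$. Use Proposition~\ref{prop:nonsolvable} to choose a piece in $\Omega_i$ that makes $H^{\Omega_j}$ strictly smaller.

Each $j$ is selected only finitely often, because $K^{\Omega_j}$ is finite. So for each $j$ there is a stage $i\ge j$ at which no index $\le j$ is selected, and $H^{\Omega_j}$ is solvable from then on. After this round, $H$ induces a solvable group on every layer.

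\medskip\noindent\emph{Round $1$.}
For each $i\in I_1$, choose a piece in $\Omega_i$ by applying Proposition~\ref{prop:solvable} to $H^{\Omega_i}$. Afterwards the $d$th derived subgroup of $H$ acts trivially on all these layers, and so is trivial.

\medskip\noindent\emph{Rounds $k=2,\dots,d+1$.}
If $H=1$, do nothing. Otherwise let $A$ be the last nontrivial term of the derived series of $H$. Choose as the next piece a set $D$ containing exactly one point of each $A$-orbit in $\bigcup_{i\in I_k}\Omega_i$. An element of $A$ that preserves $D$ fixes $D$ pointwise. Since $A$ is abelian, this element fixes all these orbits pointwise, and so it is the identity. Thus $H_D\cap A=1$, and $H_D$ has smaller derived length than $H$. After these $d$ rounds, $H=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $G$ is locally compact, $G_{(F)}$ is compact for some finite $F\subseteq X$, and then also for every larger finite set. Hence $G\setminus\{1\}$ is the union of the cosets $gU$ for which $F$ is finite, $U=G_{(F)}$ is compact, and $g\in G\setminus U$. There are only countably many such cosets, since each is determined by $F$ and $g|_F$. By Baire's theorem, it suffices to show that for each of them the set
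\[
\mathcal B=\{S\subseteq X:\ hS=S\text{ for some }h\in gU\}
\]
is closed in $2^X$ and has empty interior.

The set $\mathcal B$ is closed because it is the projection of the compact set $\{(h,S)\in gU\times2^X: hS=S\}$. Now let $S_0\subseteq E\subseteq X$ with $E$ finite. We must find $S\notin\mathcal B$ with $S\cap E=S_0$.

\medskip\noindent\emph{Case 1: $gO\ne O$ for infinitely many $U$-orbits $O$.}
Choose such an orbit with both $O$ and $gO$ disjoint from $E$, and put $S=S_0\cup O$. Since $O$ is finite, $gO\not\subseteq O$, and so $gO\not\subseteq S$. Every $h\in gU$ maps $O$ onto $gO$. Hence $S\notin\mathcal B$.

\medskip\noindent\emph{Case 2: $gO=O$ for all but finitely many $U$-orbits $O$.}
The group $K=\langle U,g\rangle$ preserves each of these orbits, and also the finite union of the remaining ones. So its orbits are finite. Hence $U=K_{(F)}$ has finite index in $K$, and $K$ is compact. Proposition~\ref{prop:compact}, applied to the finite invariant set $KE$, gives $S_1\subseteq X\setminus KE$ with $K_{S_1}=1$. Put $S=S_0\cup S_1$. Then $K_S\le K_{S_1}=1$, while $gU\subseteq K\setminus\{1\}$. Hence $S\notin\mathcal B$.

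\medskip
Thus the sets $S$ with $G_S=1$ form a comeagre, and in particular nonempty, subset of $2^X$. \qed

\end{document}
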